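\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\title[Integrability of singular strata and moduli spaces]{Integrability of singular strata and moduli spaces in Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

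\begin{abstract}
We show that the singularities of a Poisson quotient can force integrability. If the square of a Poisson manifold $M$ occurs as a stratum of a Poisson orbit space, and the stabilizers jump suitably along the diagonal, then $M$ has a symplectic groupoid. It follows that on an unobstructed moduli space of modules or sheaves every Poisson structure compatible with direct sums is integrable, and we construct an integrating groupoid explicitly. This covers all noncommutative Poisson structures, in the sense of Crawley-Boevey, on hereditary algebras. The integrability theorem also holds for smooth Poisson structures on spaces of unitary and orthogonal representations of free groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Poisson manifold is integrable when it is the space of objects of a symplectic groupoid \cite{wei}. Crainic and Fernandes reduced this property to the uniform discreteness of certain monodromy groups, which record how the areas of spheres change from one symplectic leaf to another \cite{cf1,cf2}. These groups can rarely be computed. In practice one proves integrability by building a groupoid out of some additional structure.

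For quotients, this structure usually lives on the space that is being divided. Fernandes, Ortega and Ratiu start from a proper action on an integrable Poisson manifold \cite{for}. \'Alvarez shows that the base of a surjective submersion is integrable exactly when the pullback Dirac structure has an integration which receives the submersion groupoid \cite{alv1}, and he treats quasi-Poisson actions in \cite{alv2}. For moduli spaces of sheaves the additional structure is a shifted Lagrangian morphism \cite{saf,mps}.

In this paper we assume only a Poisson bracket on an orbit space, and we extract a groupoid from its singular points. The model case is the moduli space $M_2$ of semistable objects of twice the size of those in a moduli space $M$. It is in general singular along the image of the direct sum map $M\times M\to M_2$. Our main result is the following.

\begin{thm}\label{main}
Let $(M,M_2)$ be one of the following pairs.
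\begin{enumerate}
\item $M$ is an open subset of the moduli space of stable $n$-dimensional modules over a finitely generated complex algebra, or of stable sheaves with Hilbert polynomial $P$ on a smooth projective variety, such that $\Ext^2(E,E')=0$ for all $E,E'\in M$. The space $M_2$ is the moduli space of semistable objects of dimension $2n$, respectively with Hilbert polynomial $2P$.
\item $M$ is the manifold of irreducible $r$-tuples of Hermitian, or of unitary, $n\times n$ matrices modulo $U(n)$. The space $M_2$ consists of all such tuples of size $2n$, irreducible or not, modulo $U(2n)$.
\item $M$ is the manifold of absolutely irreducible $r$-tuples of real symmetric, or of special orthogonal, $n\times n$ matrices modulo $SO(n)$. The space $M_2$ consists of all such tuples of size $2n$ modulo $O(2n)$.
\end{enumerate}
Let $\pi$ be a Poisson structure on $M$, holomorphic in the first case and smooth in the others. Suppose that $M_2$ has a Poisson structure for which the direct sum map $M\times M\to M_2$ is Poisson. Then $(M,\pi)$ is integrable.

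Moreover, in the first case, if $M$ is connected of dimension at least $3$, it is integrated by a Hausdorff holomorphic groupoid which is open in an explicit family of projective spaces over $M\times M$. Each isotropy Lie algebra of $\pi$ is then the quotient of a unital associative algebra by its scalars.
\end{thm}

The statement has content already for $n=1$. It says that a smooth Poisson bracket on $\R^r$ is integrable as soon as the product bracket on $r$-tuples of diagonal $2\times2$ matrices extends to the invariant functions of $r$ symmetric $2\times 2$ matrices.

Theorem \ref{main} is deduced from a general criterion for strata of orbit spaces, Theorem \ref{general}, which we prove in Section \ref{sec:proof}. As in \cite{alv1}, we begin with the pullback Dirac structure on the locus where the action is free, but we never integrate it. We extend it across the singular points, where it stops being a vector bundle. The stabilizers then provide projective representations of the cotangent Lie algebroid of $M$, and these bound the monodromy.

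Section \ref{sec:moduli} contains the proof of Theorem \ref{main} and its applications. Crawley-Boevey \cite{cb} introduced a notion of noncommutative Poisson structure designed to be as weak as possible while still inducing Poisson brackets on moduli spaces of modules. It includes the double Poisson and quasi-Poisson algebras of \cite{vdb} and the modified brackets of \cite{art}, and its definition involves no bivector field on the representation spaces. We show that over a hereditary algebra all the resulting Poisson manifolds are integrable (Corollary \ref{nc}). We also determine exactly which linear Poisson structures extend to $2\times2$ matrices (Corollary \ref{linear}). That result shows that our condition, while sufficient for integrability, is not necessary.

\section{Preliminaries}

\subsection{Lie algebroids and their monodromy}
A Lie algebroid structure on a vector bundle $A$, with anchor $\mathtt a$, is equivalent to a derivation $\delta$ of $\Gamma(\wedge A^*)$ of degree one and square zero. The two are related by $\delta f=\mathtt a^*df$ and
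\begin{equation}\label{ce}
\delta\tau(\sigma,\sigma')=\mathtt a(\sigma)\langle\tau,\sigma'\rangle-\mathtt a(\sigma')\langle\tau,\sigma\rangle-\langle\tau,[\sigma,\sigma']\rangle .
\end{equation}
The homotopy classes of $A$-paths form a topological groupoid \cite{cf1}. If $A$ is the cotangent Lie algebroid of a Poisson manifold $(M,\pi)$, we call these paths cotangent paths and denote the groupoid by $\Sigma(M)$, with source $\mathtt s$ and target $\mathtt t$. A morphism from $A$ to the Atiyah algebroid of a principal bundle defines a parallel transport along $A$-paths which depends only on their homotopy class.

Put $\pi^\sharp\alpha=i_\alpha\pi$. An element $\alpha$ of the isotropy Lie algebra $\ker\pi^\sharp_m$ is a constant cotangent path, whose class we denote by $\exp\alpha$. The \emph{monodromy group} $\mathcal N_m$ consists of the central elements $\alpha$ with $\exp\alpha=1$.

\begin{thm}[{\cite[Theorem 4.1]{cf1}, \cite{cf2}}]\label{cf}
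Fix a norm on $T^*M$. The Poisson manifold $M$ is integrable if and only if every point has a neighborhood over which the norms of the nonzero elements of the groups $\mathcal N_m$ have a positive lower bound. In that case $\Sigma(M)$ is a symplectic groupoid with simply connected source fibers.
\end{thm}

For a holomorphic Poisson manifold this criterion is applied to the underlying real Lie algebroid, and $\Sigma(M)$ is then a holomorphic symplectic groupoid \cite{lsx}. Poisson manifolds of dimension at most two are integrable. For the smooth case see \cite{cf2}. A connected holomorphic Poisson surface is trivial or generically symplectic, and in the second case \cite{deb} applies.

\subsection{Poisson quotients and Dirac structures}\label{settings}
We treat two settings at once.
\begin{itemize}
\item[(R)] $G$ is a compact Lie group, $Y$ is a $G$-manifold and $\cO$ is its sheaf of smooth functions. A Poisson structure on $Y/G$ is a Poisson bracket on $C^\infty(Y)^G$. Weight spaces of nontrivial characters are always taken in complexifications.
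\item[(C)] $G$ is a complex reductive group, $Y$ is a $G$-scheme of finite type with a good quotient $Y/G$, and $\cO$ is its sheaf of holomorphic functions. We use the analytic topology. A Poisson structure on $Y/G$ is a Poisson bracket on its sheaf of holomorphic functions.
\end{itemize}
An \emph{invariant function} is the pullback of a local function on $Y/G$. We write $\xi_Y$ for the vector field of $\xi\in\g$, $\g\cdot y$ for the tangent space to the orbit of $y$, and $G_y$, $\g_y$ for the stabilizer and its Lie algebra. A covector at $y$ is \emph{horizontal} if it annihilates $\g\cdot y$.

Let $Y^\circ$ be the open set of smooth points with closed orbit and trivial stabilizer. It is a principal bundle over its quotient. So a Poisson structure on $Y/G$ pulls back to a Dirac structure $L\subset TY^\circ\oplus T^*Y^\circ$ \cite{cou}, which is a Lie algebroid for the bracket
\[ \llbracket v+\alpha,w+\beta\rrbracket=[v,w]+\cL_v\beta-i_wd\alpha . \]
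A \emph{lift} is a local bivector field $\Pi$ on $Y$ such that $\Pi(df,dh)=\{f,h\}$ for all invariant functions $f,h$. In terms of a lift,
\begin{equation}\label{dirac}
L=\{\xi_Y+\Pi^\sharp\alpha+\alpha:\ \xi\in\g,\ \alpha\text{ horizontal}\}.
\end{equation}

\subsection{Slices and wide representations}\label{slices}
Let $y$ be a smooth point with closed orbit. Put $S=G_y$ and $\mathfrak s=\g_y$, and let $W=T_yY/\g\cdot y$ be the slice representation. The slice theorem, due to Luna \cite{lun} in setting (C), identifies a neighborhood of $y$ with a neighborhood of the origin in $\g/\mathfrak s\times W$. The invariant functions become the $S$-invariant functions on $W$. The $\cO$-module generated by the $\xi_Y$ becomes the one generated by the vector fields along $\g/\mathfrak s$ and the linear vector fields of $\mathfrak s$ on $W$.

The next definition is a variant of the largeness conditions of Schwarz \cite{sch2}.

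\begin{defi}
Let $W$ be a representation of a complex reductive group, and let $W^\circ$ be the set of points with closed orbit and trivial stabilizer. We call $W$ \emph{wide} if $W\setminus W^\circ$ has codimension at least $2$ and the set of points with infinite stabilizer has codimension at least $4$. A real representation of a compact group is wide if its complexification is.
\end{defi}

The sum of a wide representation and an arbitrary one is wide.

\begin{exa}\label{wide}
The following representations are wide for $d\geq3$.
\begin{itemize}
\item[(a)] $PGL_2$ acting on $\mathfrak{gl}_2^{\,d}$. The irreducible tuples lie in $W^\circ$, and the reducible ones form a set of dimension at most $3d+1$. The tuples commuting with some nonscalar matrix form a set of dimension at most $2d+2$.
\item[(b)] $\C^*$ acting on $\C^{d-1}\oplus\C^{d-1}$ with weights $1$ and $-1$. The two codimensions are $d-1$ and $2d-2$.
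\item[(c)] $O_2$ acting on $(\C^2)^d$. The tuples of rank two lie in $W^\circ$, and the others form a set of codimension $d-1$. Only the origin has infinite stabilizer.
\item[(d)] $\mathbb Z/2$ acting on $\C^{d-1}$ by $-1$.
\end{itemize}
\end{exa}

\section{Proof of the main result}\label{sec:proof}

\subsection{A general criterion}
Let $H\subset G$ be a compact abelian subgroup. Let $\bar H$ be $H$ in setting (R) and its Zariski closure in setting (C). Let $N$ be the identity component of the centralizer of $H$; its Lie algebra is $\g^H$. For $e$ in the complexification of $\g_y$, we denote by $\varepsilon_e$ the endomorphism $v\mapsto[e_Y,v](y)$ of the complexified tangent space at $y$. In setting (C) no complexification is needed.

\begin{defi}\label{double}
A \emph{double} of a manifold $M$ consists of a $G$-space $Y$, a subgroup $H$ as above, a nontrivial character $\chi$ of $H$, an $N$-invariant open subset $F$ of the fixed locus $Y^H$ and a map $q:F\to M\times M$, such that:
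\begin{itemize}
\item[(D1)] $q$ is a principal bundle with group $N/(N\cap\bar H)$, and $G_y=\bar H$ for all $y$ in a dense subset of $F$;
\item[(D2)] every $y\in F$ is a smooth point of $Y$ with closed orbit and wide slice representation;
\item[(D3)] if $q(y)=(m,m)$, the weight space $\g_y^\chi$ is a line $\C e$, and for $\alpha,\beta\in T^*_mM$ we have $\varepsilon_e^*(\alpha,\beta)=0$ if and only if $\alpha=\beta$.
\end{itemize}
\end{defi}

Here and below we use (D1) to identify $T^*_{q(y)}(M\times M)$ with the space of $H$-invariant horizontal covectors at $y$. A double gives a commutative diagram
\[ \xymatrix{F\ar[r]\ar[d]_q&Y\ar[d]\\ M\times M\ar[r]^-{\iota}&Y/G.} \]

\begin{thm}\label{general}
Let $(M,\pi)$ be a Poisson manifold with a double. Suppose that a neighborhood of the image of $\iota$ in $Y/G$ has a Poisson structure for which $\iota:(M\times M,\pi\oplus\pi)\to Y/G$ is Poisson. Then $(M,\pi)$ is integrable.
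\end{thm}

The proof has three steps.

\emph{Step 1.} Using (D2), we extend $L^*$ and its differential from $Y^\circ$ to a neighborhood of $F$. The result is a sheaf $\cT$ which is not locally free.

\emph{Step 2.} We restrict $\cT$ to $F$ and decompose it under $H$. The invariant part is dual to a Lie algebroid lying over $T^*(M\times M)$, and this Lie algebroid acts on the other parts. We obtain an action of $\Sigma(M)\times\Sigma(M)$ on a family $Z\to M\times M$ of projective spaces of varying dimension.

\emph{Step 3.} The lines of (D3) define a section of $Z$ over the diagonal. Every small nonzero element of an isotropy Lie algebra of the first factor moves this section, whereas the monodromy fixes it.

\subsection{The pullback Dirac structure at the singular points}
The first lemma is modelled on Schwarz's lifting theorems for vector fields and differential operators \cite{sch1,sch2}.

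\begin{lem}\label{lift}
After replacing $Y$ by an invariant neighborhood of $F$, the set $Y^\circ$ is dense and the following hold.
\begin{enumerate}
\item Let $k\leq3$. A $k$-vector field which vanishes on horizontal covectors over $Y^\circ$ is locally a sum of terms $\xi_Y\wedge v$, where $\xi\in\g$ and $v$ is a $(k-1)$-vector field.
\item Lifts exist near every point.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions are $G$-invariant, so it is enough to prove them near a point $y\in F$. We use the notation of \S\ref{slices}. Let $\mathcal P$ be the ring of polynomials on $W$, let $\mathfrak X^k$ be the module of polynomial $k$-vector fields, and put $Q^k=\mathfrak X^k/(\mathfrak s_W\wedge\mathfrak X^{k-1})$. The algebraic facts that follow may be checked after complexification.

Consider the Koszul complex
\[ 0\to \mathrm{Sym}^k\mathfrak s\otimes\mathcal P\to\cdots\to\mathfrak s\otimes\mathfrak X^{k-1}\to\mathfrak X^k , \]
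compare \cite{wey}. Where the stabilizers are finite, it is a resolution of $Q^k$ and $Q^k$ is locally free. The remaining locus has codimension at least $4$. For $k\le3$ the acyclicity lemma \cite[Lemma 20.11]{eis} therefore shows that the complex is a resolution everywhere. By the Auslander--Buchsbaum formula, $Q^k$ has depth at least $4-k$ at the primes of that locus. Hence $Q^k$ is torsion free for $k\leq3$, and $Q^2$ is reflexive.

Let $f_1,\dots,f_l$ generate $\mathcal P^S$, and define
\[ J_k:\mathfrak X^k\to\mathcal P^{\,l^k},\qquad J_k(v)=\big(v(df_{i_1},\dots,df_{i_k})\big). \]
Over $W^\circ$ the $df_i$ span the horizontal covectors, so there $J_k$ embeds $Q^k$ as a subbundle. Since $Q^k$ is torsion free, $\ker J_k=\mathfrak s_W\wedge\mathfrak X^{k-1}$.

Suppose that a nonzero multiple of $c\in\mathcal P^{\,l^2}$ lies in the image of $J_2$. Then $c$ is a section of $Q^2$ over $W^\circ$. This section extends to $W$, because $Q^2$ is reflexive and $W\setminus W^\circ$ has codimension at least $2$. So the cokernel of $J_2$ is torsion free, and it embeds in a free module. We obtain a polynomial matrix $J'$ with $\ker J'=\operatorname{im}J_2$.

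The stalks of $\cO$ are flat over $\mathcal P$. In setting (R) this is Malgrange's theorem that smooth germs are flat over analytic germs \cite[Chapter VI]{mal}. The two equalities of kernels and images therefore remain true with coefficients in $\cO$.

For (1), reduce the given $k$-vector field modulo the vector fields along $\g/\mathfrak s$. Its image under $J_k$ vanishes on the dense set $Y^\circ$, so it is zero, and (1) follows. For (2), put $c=(\{f_i,f_j\})$. Over $Y^\circ$ the bracket is given by a bivector field on the quotient, so $J'c=0$ there, and hence everywhere. Thus $c=J_2(\Pi)$ locally. The identity $\Pi(df,dh)=\{f,h\}$ holds on $Y^\circ$, where the $df_i$ span the horizontal covectors, and so it holds everywhere.
\end{proof}

Let $j:Y^\circ\to Y$ be the inclusion. By \eqref{dirac}, a lift $\Pi$ identifies $L$ with a subbundle of $\widehat L=\g\oplus T^*Y$ over $Y^\circ$. Let $\cT\subset j_*L^*$ be the image of the sheaf of sections of $\widehat L^*$. By Lemma \ref{lift}(1),
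\begin{equation}\label{split}
\cT\cong(\cO\otimes\g^*)\oplus\big(TY/\cO\,\g_Y\big).
\end{equation}
Fix a basis $\xi_a$ of $\g$. Again by Lemma \ref{lift}(1), two lifts differ locally by $\sum_a v^a\wedge(\xi_a)_Y$. Changing the lift thus changes the coordinates of $\xi$ in \eqref{dirac} by the functions $\alpha(v^a)$. It follows that $\cT$ does not depend on $\Pi$. It is therefore globally defined and $G$-equivariant.

The dual of the fiber of $\cT$ at an arbitrary point $y$ is
\[ L_y=\{(\xi,\alpha)\in\g\oplus T_y^*Y:\alpha\text{ is horizontal}\}. \]
The inclusion $\g\subset L_y$ and the maps
\[ \mathtt a(\xi,\alpha)=\xi_Y(y)+\Pi^\sharp\alpha,\qquad p(\xi,\alpha)=\alpha \]
are independent of the lift. In particular, each $\xi\in\g$ gives a contraction $i_\xi$ on $\wedge\cT$.

\begin{lem}\label{diff}
The differential of $L$ induces a $G$-equivariant derivation $\delta$ of $\wedge\cT$ with $\delta^2=0$. For $\xi\in\g$, the Lie derivative on $\cT$ is $\cL_\xi=\delta i_\xi+i_\xi\delta$.
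\end{lem}

\begin{proof}
The multivector fields $\cL_{(\xi_b)_Y}\Pi$ and $[\Pi,\Pi]$ vanish on differentials of invariant functions. For the second one this is the Jacobi identity. By Lemma \ref{lift}(1) there are local vector fields $w^a_b$ and bivector fields $K^a$ such that, for horizontal $1$-forms $\alpha$ and $\beta$,
\[ (\cL_{(\xi_b)_Y}\Pi)^\sharp\alpha=\sum_a\alpha(w_b^a)(\xi_a)_Y,\qquad
[\Pi^\sharp\alpha,\Pi^\sharp\beta]-\Pi^\sharp[\alpha,\beta]_\Pi=\sum_aK^a(\alpha,\beta)(\xi_a)_Y . \]
Here $[\alpha,\beta]_\Pi=\cL_{\Pi^\sharp\alpha}\beta-i_{\Pi^\sharp\beta}d\alpha$. Thus $\Pi$ is a weak Poisson structure in the sense of \cite{ls}.

Define a skew-symmetric bracket on the sections of $\widehat L$, with the Leibniz rule for the anchor $\mathtt a$, as follows. On constant sections of $\g$ it is the bracket for which $\xi\mapsto\xi_Y$ is a homomorphism. For arbitrary $1$-forms $\alpha,\beta$ we put
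\[ [\xi_b,\alpha]=\Big(\sum_a\alpha(w^a_b)\xi_a,\ \cL_{(\xi_b)_Y}\alpha\Big),\qquad
[\alpha,\beta]=\Big(\sum_aK^a(\alpha,\beta)\xi_a,\ [\alpha,\beta]_\Pi\Big). \]
This bracket need not satisfy the Jacobi identity, but over $Y^\circ$ it restricts to the bracket of $L$. By \eqref{ce}, the differential of $L$ sends $\cO$ into $\cT$ and sends $\cT$ into the image of $\wedge^2\cT$.

By \eqref{split} and Lemma \ref{lift}(1), the maps $\wedge^k\cT\to j_*\wedge^kL^*$ are injective for $k\le3$. So $\delta$ is well defined on $\cO$ and $\cT$, it extends to a derivation, and $\delta^2$ vanishes on $\cO$ and $\cT$. As $\delta^2$ is a derivation, it is zero. The formula for $\cL_\xi$ holds on $Y^\circ$ because $\llbracket\xi_Y,\cdot\,\rrbracket$ is the Lie derivative, and so it holds on $\cT\subset j_*L^*$.
\end{proof}

\subsection{Projective representations}
For $y\in F$ put
\[ B_y=L_y^H,\qquad I_y=\{u\in L_y^\chi:\mathtt a(u)=0\}. \]
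From now on lifts are taken to be $H$-invariant, which can be arranged near a point of $F$ by averaging. Then
\begin{equation}\label{eqI}
\begin{aligned}
B_y&=\g^H\oplus T^*_{q(y)}(M\times M),\\
I_y&=\{(\xi,\alpha)\in\g^\chi\oplus(T^*_yY)^\chi:\ \alpha|_{\g\cdot y}=0,\ \ \xi_Y(y)+\Pi^\sharp\alpha=0\}.
\end{aligned}
\end{equation}

\begin{lem}\label{restr}
\begin{enumerate}
\item The spaces $B_y$ form a Lie algebroid $B$ over $F$. The map $p:B\to T^*(M\times M)$ is a fiberwise surjective morphism covering $q$, with kernel $\g^H$.
\item The spaces $I_y$ are dual to the fibers of a locally finitely presented sheaf $\cI$ on $F$. It has a flat $N$-equivariant $B$-connection $\nabla$ such that $\langle\nabla_b\tau,u\rangle=\delta\tau(b,u)$ for $b\in B_y$ and $u\in I_y$, and $\nabla_\xi=\cL_\xi$ for $\xi\in\g^H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal J$ be the ideal of $F$ and put $\cT_F=\cT/(\mathcal J\cT+\cO\,\delta\mathcal J)$. The algebra $\wedge\cT_F$ is the quotient of $\wedge\cT$ by the differential ideal generated by $\mathcal J$, so it inherits $\delta$. The fiber of $\cT_F$ at $y$ is dual to $\{u\in L_y:\mathtt a(u)\in T_yF\}$. Since $T_yF=(T_yY)^H$, the invariant part of this space is $B_y$ and its part of weight $\chi$ is $I_y$.

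Decompose $\cT_F=\cT_0\oplus\cT'$, where $\cT_0$ is the $H$-invariant part and $\cT'$ is the sum of the other isotypic parts. The conormal bundle of $F$ has no invariant part. So, by \eqref{split} and (D1), the sheaf $\cT_0$ is locally free and dual to $B$. Let $\cI$ be the part of weight $\chi^{-1}$.

The ideal $\mathfrak n$ generated by $\cT'$ is preserved by $\delta$, because $\delta$ commutes with $H$. Hence $\wedge\cT_F/\mathfrak n=\wedge B^*$ is a differential algebra, and $\mathfrak n/\mathfrak n^2=\wedge B^*\otimes\cT'$ is a differential module over it. This gives the Lie algebroid structure and the flat connection. If $\xi\in\g^H$ and $\tau$ is a section of $\cT$ of weight $\chi^{-1}$, the function $i_\xi\tau$ has nontrivial weight, so it lies in $\mathcal J$. Lemma \ref{diff} then gives $\nabla_\xi=\cL_\xi$.

It remains to see that $p$ is a morphism. For an invariant function $f$, let $\bar f$ be the function it induces on $M\times M$. The sections $\sigma_f=(0,df)$ and $\sigma_\xi=(\xi,0)$ of $\widehat L$, with $\xi\in\g^H$, are $H$-invariant. They restrict to sections of $B$, and by \eqref{ce} restriction preserves their brackets. These restrictions project under $p$ to $d\bar f$ and to $0$. As $\iota$ is Poisson,
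\[ \mathtt a(\sigma_f)(q^*\bar h)=q^*\{\bar f,\bar h\},\qquad p[\sigma_f,\sigma_h]=d\{\bar f,\bar h\},\qquad p[\sigma_\xi,\sigma_f]=p[\sigma_\xi,\sigma_\eta]=0 . \]
At a point with $G_y=\bar H$, the invariant linear functions on the slice show that the $d\bar f$ span $T^*(M\times M)$. Near such a point our sections span $B$, and the identities above say that $p$ is a morphism. These points are dense by (D1), so $p$ is a morphism everywhere.
\end{proof}

The group $N$ acts on the union $I$ of the spaces $I_y$, and $N\cap\bar H$ acts by scalars. Therefore
\begin{equation}\label{eqZ}
Z=\mathbb P(I)/N\longrightarrow M\times M
\end{equation}
has the possibly empty projective space $\mathbb P(I_y)$ as its fiber over $q(y)$.

\begin{lem}\label{action}
Parallel transport for $\nabla$ defines an action of $\Sigma(M)\times\Sigma(M)$ on $Z$ by projective isomorphisms between its fibers.
\end{lem}

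\begin{proof}
A local frame of the vector bundle $\g^\chi\oplus(T^*Y|_F)^\chi$ gives generators $\tau_i$ of $\cI$. Their relations are the rows of a matrix of functions $\rho$, and $I_y=\ker\rho(y)$. Write $\nabla\tau_i=\sum_k\theta_{ik}\otimes\tau_k$, where $\theta$ is a matrix of sections of $B^*$. Applying $\nabla$ to the relations gives $\delta\rho+\rho\theta=\lambda\rho$ for some matrix $\lambda$ of sections of $B^*$.

Parallel transport along a $B$-path $b(t)$ is defined by the linear equation
\begin{equation}\label{transport}
\dot u=\theta(b)u .
\end{equation}
A solution satisfies $\frac{d}{dt}(\rho u)=\lambda(b)\rho u$, so it stays in $I$ if it starts there. On $I$ the equation says that $\frac d{dt}\langle\tau,u\rangle=\langle\nabla_b\tau,u\rangle$ for all $\tau$, which involves no choices. Consequently $\dim I_y$ is constant along the orbits of $B$, and over each orbit $I$ is a vector bundle with a flat $B$-connection.

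The orbits of $B$ are the sets $q^{-1}(O)$, where $O$ is a symplectic leaf of $M\times M$. So $Z|_O$ is a bundle of projective spaces. The $N$-invariant sections of $B$ over $q^{-1}(O)$ act on it by projective vector fields, and by flatness this action preserves brackets. The sections of $\ker p$ act on $I$ by vector fields tangent to the $N$-orbits, since $\nabla_\xi=\cL_\xi$. They therefore act trivially on $Z|_O$. By Lemma \ref{restr}(1) we get a morphism from $T^*(M\times M)|_O$ to the Atiyah algebroid of $Z|_O$. Its parallel transport depends only on homotopy classes of cotangent paths. It is computed by \eqref{transport} along lifts of these paths to $B$.
\end{proof}

\subsection{The bound on the monodromy}
Let $F_\Delta$ be the preimage of the diagonal under $q$. For $y\in F_\Delta$, formula \eqref{eqI} and (D3) give
\begin{equation}\label{kerp}
I_y\cap\ker p=\g_y^\chi=\C e .
\end{equation}
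These lines are the kernels of a bundle map of constant rank, so they form an $N$-equivariant line bundle over $F_\Delta$. It defines a section $\mathtt u:M\to Z$ over the diagonal.

\begin{lem}\label{unit}
\begin{enumerate}
\item For all $g\in\Sigma(M)$ we have $(g,g)\cdot\mathtt u(\mathtt s(g))=\mathtt u(\mathtt t(g))$.
\item Every point of $M$ has a neighborhood $U$ and a constant $\epsilon>0$ such that $(\exp\alpha,1)\cdot\mathtt u(m)\neq\mathtt u(m)$ whenever $m\in U$, $\alpha\in\ker\pi_m^\sharp$ and $0<|\alpha|<\epsilon$. The map $\alpha\mapsto(\exp\alpha,1)\cdot\mathtt u(m)$ has injective derivative at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b(t)$ be a $B$-path over a path $y(t)$ in $F_\Delta$, and let $e(t)$ be a smooth generator of the line \eqref{kerp} along it. The covariant derivative $De=\dot e-\theta(b)e$ lies in $I_{y(t)}$, because $\rho\,De=-\lambda(b)\rho e=0$. It is characterized by
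\[ \langle\tau,De\rangle=\tfrac{d}{dt}\langle\tau,e\rangle-\delta\tau(b,e). \]
Take for $\tau$ the class of a vector field $v$ of weight $\chi^{-1}$. Then $i_\xi v=0$ for all $\xi\in\g$, so Lemma \ref{diff} gives $i_e\delta v=[e_Y,v]$. Hence $\langle v,De\rangle=\langle p(b),\varepsilon_ev\rangle$, that is,
\begin{equation}\label{key}
p(De)=\varepsilon_e^*\,p(b).
\end{equation}

If $p(b)$ has the form $(\beta,\beta)$, then $p(De)=0$ by (D3). By \eqref{kerp}, $De$ is a multiple of $e$, so the line $\C e$ is parallel. This proves (1).

For (2), let $m$ range over a small compact neighborhood. Choose continuously a point $y$ over $(m,m)$ and a generator $e$, and fix a lift and a frame. All constants below are uniform in $m$. Let $\alpha\in\ker\pi^\sharp_m$. The element $(0,(\alpha,0))$ of $B_y$ has anchor tangent to the fiber of $q$, which is an orbit of $N$. Adding a suitable element of $\g^H$, we obtain $b\in B_y$ with
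\[ p(b)=(\alpha,0),\qquad\mathtt a(b)=0,\qquad|b|\leq C|\alpha| . \]
The constant $B$-path $b$ lifts the constant cotangent path $(\alpha,0)$. So $(\exp\alpha,1)\cdot\mathtt u(m)$ is represented by $\exp(\theta(b))e$. Here $p(e)=0$ and $De=-\theta(b)e$, so \eqref{key} gives
\[ p\big(\exp(\theta(b))e\big)=-\varepsilon_e^*(\alpha,0)+O(|\alpha|^2). \]
By (D3) the linear map $\alpha\mapsto\varepsilon^*_e(\alpha,0)$ is injective on $T_m^*M$. It depends continuously on $m$, so $|\varepsilon_e^*(\alpha,0)|\geq c|\alpha|$ for some $c>0$. As $p$ vanishes on $\C e$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $\alpha\in\mathcal N_m$, then $\exp\alpha=1$, so $(\exp\alpha,1)$ fixes $\mathtt u(m)$. By Lemma \ref{unit}(2), for $m\in U$ either $\alpha=0$ or $|\alpha|\geq\epsilon$. Theorem \ref{cf} shows that $M$ is integrable.
\end{proof}

\section{Integration of moduli spaces}\label{sec:moduli}

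\subsection{Direct sums and doubles}
Let $(M,M_2)$ be as in Theorem \ref{main}. Stability of modules is understood in the sense of King \cite{kin}, for a weight attached to a complete set of orthogonal idempotents. For the zero weight the stable modules are the simple ones. Stability of sheaves is Gieseker stability \cite{hl}. Integrability can be checked on each component and is automatic in dimension at most two. So we assume that $M$ is connected of dimension $d\geq3$.

\begin{prop}\label{doubles}
In each case of Theorem \ref{main}, $M$ has a double for which $Y/G=M_2$ and $\iota$ is the direct sum map.
\end{prop}

\begin{proof}
(1) We recall the standard constructions, see \cite{kin} and \cite[Chapter 4]{hl}. For modules, let $V=\C^n$ and let $Y$ be the scheme of semistable module structures on $V\oplus V$. For sheaves, take $k$ large and $V=\C^{P(k)}$. Let $Y$ be the open subset of the Quot scheme of $(V\oplus V)\otimes\cO(-k)$ formed by the semistable quotients $E$ for which $V\oplus V\to H^0(E(k))$ is an isomorphism.

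In both cases $G=PGL(V\oplus V)$ acts with good quotient $M_2$, and polystable objects have closed orbits. At an object $E$ the stabilizer is $\mathrm{Aut}(E)/\C^*$ and the normal space to the orbit is $\Ext^1(E,E)$. The scheme $Y$ is smooth there if $\Ext^2(E,E)=0$. The same construction with $V$ in place of $V\oplus V$ gives a principal $PGL(V)$-bundle $X\to M$.

Let $H=\{\mathrm{diag}(t,1):|t|=1\}$ and $\chi(t)=t$. The fixed points of $H$ are the block diagonal objects, so $F=X\times X$ is open in $Y^H$, and $N/\bar H=PGL(V)\times PGL(V)$. The sum of two nonisomorphic stable objects has stabilizer $\bar H$. This proves (D1).

At $E\oplus E$ the stabilizer is $PGL_2$ and the slice representation is $T_EM\otimes\mathfrak{gl}_2$. It is wide by Example \ref{wide}(a). The line $\g^\chi_y$ is spanned by the matrix unit $e=e_{12}$, and $\varepsilon_e$ acts on the slice as $\pm\mathrm{ad}_e$. Identifying $\mathfrak{gl}_2$ with its dual by the trace form, we find
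\[ \varepsilon_e^*(\alpha\otimes e_{11}+\beta\otimes e_{22})=\pm(\alpha-\beta)\otimes e_{12}. \]
This proves (D3).

The weight spaces of $TY|_F$ have constant rank, as $F$ is connected. Off the diagonal, the weight spaces of $\g\cdot y$ for $\chi^{\pm1}$ gain one dimension each. So those of the slice have dimension $d-1$, and the slice is wide by Example \ref{wide}(b). This proves (D2).

(2) Let $Y$ be the manifold of all tuples of size $2n$, let $G=PU(2n)$, and let $X$ be the preimage of $M$ among the tuples of size $n$. Take the same $H$ and $\chi$, and put $F=X\times X$. At $x\oplus x$ the stabilizer is $PU(2)$ and the slice is $T_mM\otimes\mathfrak u(2)$. Off the diagonal the stabilizer is $H$. After complexification the verification is the same as in (1).

(3) Define $Y$, $X$ and $F$ as in (2). Let $G=O(2n)/\{\pm1\}$, let $H$ be generated by $\mathrm{diag}(1,-1)$, and let $\chi$ be its nontrivial character. Then $N/(N\cap H)$ is the square of the image of $SO(n)$ in $O(n)/\{\pm1\}$. The stabilizer of $x\oplus x'$ is $H$ unless $x$ and $x'$ are conjugate under $O(n)$. This gives (D1).

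At $x\oplus x$ the stabilizer is $O(2)/\{\pm1\}$. The slice is the sum of $T_mM\otimes\mathrm{Sym}^2\R^2$ and some copies of $\wedge^2\R^2$. The stabilizer acts on the traceless part of $\mathrm{Sym}^2\R^2$ as the full orthogonal group of that plane, so the slice is wide by Example \ref{wide}(c). At the points with stabilizer $H$, counting ranks as in (1) shows that the slice has a $\chi$-weight space of dimension at least $d-1$. So Example \ref{wide}(d) applies. Finally, $e$ is the generator of $\mathfrak{so}(2)$. Its commutator with $\mathrm{diag}(\alpha,\beta)$ is $\pm(\alpha-\beta)\otimes(e_{12}+e_{21})$, which gives (D3).
\end{proof}

\subsection{An explicit groupoid}
We now restrict to the first case of Theorem \ref{main}. By \eqref{eqI} and \eqref{eqZ}, over a small open set $U\subset M\times M$ the space $Z$ is a closed analytic subset of $U\times\mathbb P^k$ for some $k$. Thus $Z$ is a Hausdorff reduced complex space. We know by now that $\Sigma(M)$ is a holomorphic Lie groupoid. Define
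\[ \Phi:\Sigma(M)\to Z,\qquad\Phi(g)=(g,1)\cdot\mathtt u(\mathtt s(g)). \]

\begin{thm}\label{explicit}
The map $\Phi$ is a local biholomorphism onto an open subset $\mathcal G\subset Z$. The set $\mathcal G$ has a unique structure of holomorphic Lie groupoid for which $\Phi$ is a morphism. This groupoid integrates $T^*M$. Its target and source are the two projections $Z\to M$, and its unit map is $\mathtt u$.
\end{thm}

\begin{proof}
Near a unit, $\Sigma(M)$ has holomorphic coordinates given by the time-one cotangent paths of the $1$-forms which are constant in a chart of $M$. In these coordinates $\Phi$ is obtained by solving \eqref{transport}, so it is holomorphic. A tangent vector at a unit which is killed by $T\Phi$ is killed by $T\mathtt s$ and $T\mathtt t$, so it lies in the isotropy Lie algebra. It vanishes by Lemma \ref{unit}(2). Hence $\Phi$ is an immersion at the units.

We claim that near $\mathtt u(m)$ the set $Z$ is contained in a submanifold of dimension at most $2d$. Choose a local section $x$ of $X\to M$ and put $y=x(m_1)\oplus x(m_2)$. We have $\g^\chi=\End(V)\otimes e_{12}$. Use the affine chart of the projective space in which the $\End(V)$-component of $\xi$ has the same trace as the identity. In the variables $(m_1,m_2,\xi,\alpha)$, the set $Z$ is cut out by the equations in \eqref{eqI}. Their linearization at $(m,m,e,0)$ is
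\[ \dot\alpha|_{\g\cdot y}=0,\qquad-\varepsilon_e(\dot y)+\dot\xi_Y(y)+\Pi^\sharp\dot\alpha=0 . \]
The first equation leaves $d$ dimensions for $\dot\alpha$. Modulo $\g\cdot y$ we have $\varepsilon_e(\dot y)=\pm(\dot m_1-\dot m_2)\otimes e_{12}$. So the second equation determines $\dot m_1$ in terms of $\dot m_2$ and $\dot\alpha$. It then determines $\dot\xi$ up to a multiple of $e$, and the trace condition fixes that multiple. The solutions thus form a space of dimension at most $2d$, and the claim follows from the implicit function theorem.

Since $\dim\Sigma(M)=2d$, the map $\Phi$ sends a neighborhood of each unit biholomorphically onto a neighborhood of $\mathtt u(m)$ in $Z$. Any $g\in\Sigma(M)$ lies on a local bisection which is a product of exponentials of local holomorphic $1$-forms. By \eqref{transport}, this bisection acts by a biholomorphism between open subsets of $Z$, and $\Phi$ intertwines that action with left translation. So $\Phi$ is a local biholomorphism everywhere.

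The set $\mathcal K=\Phi^{-1}(\mathtt u(M))$ is a bundle of discrete subgroups of the isotropy groups. We have $\Phi(g)=\Phi(h)$ exactly when $h^{-1}g$ is defined and lies in $\mathcal K$. If $k\in\mathcal K$ is based at $m$ and $g$ goes from $m$ to $m'$, Lemma \ref{unit}(1) gives
\[ (gkg^{-1},1)\cdot\mathtt u(m')=(g,g)(k,1)\cdot\mathtt u(m)=\mathtt u(m'). \]
Thus $\mathcal K$ is normal and $\mathcal G=\Sigma(M)/\mathcal K$ is a groupoid. Its structure maps are holomorphic, and its Lie algebroid is $T^*M$, because $\Phi$ is a local biholomorphism.
\end{proof}

\begin{rema}
The symplectic groupoid $\Sigma(M)$ is recovered from $\mathcal G$ by taking the universal covers of the source fibers. We do not claim that its symplectic form descends to $\mathcal G$. The preimage of $\mathcal G$ in $\mathbb P(I)$ is the pullback of $\mathcal G$ along $X\to M$. It is therefore an admissible integration, in the sense of \cite{alv1}, of the pullback Lie algebroid on $X$.
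\end{rema}

\begin{prop}\label{assoc}
For every $m\in M$ there is a unital associative algebra $\mathfrak a$ such that $\ker\pi^\sharp_m$ is isomorphic to $\mathfrak a/\C1$ with the commutator bracket.
\end{prop}

\begin{proof}
Put $\mathfrak k=\ker\pi_m^\sharp$ and choose $y$ over $(m,m)$. Lemma \ref{action} gives a homomorphism $\mathfrak k\oplus\mathfrak k\to\mathfrak{pgl}(I_y)$. Let $\mathfrak a,\mathfrak a'\subset\End(I_y)$ be the preimages of the images of the two summands.

By Theorem \ref{explicit}, $\Phi$ restricts to an open immersion of a neighborhood of the identity of the isotropy group into $\mathbb P(I_y)$. Hence $\mathfrak k\cong\mathfrak a/\C1$, and $a\mapsto ae$ is a bijection $\mathfrak a\to I_y$. By Lemma \ref{unit}(1), also $\mathfrak a'e=I_y$.

The commutator of an element of $\mathfrak a$ with an element of $\mathfrak a'$ is a scalar of trace zero, so it vanishes. Thus $\mathfrak a$ lies in the commutant of $\mathfrak a'$. An element of that commutant is determined by its value on $e$, so the commutant has dimension at most $\dim I_y=\dim\mathfrak a$. It therefore equals $\mathfrak a$, which is consequently an associative algebra.
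\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrability follows from Proposition \ref{doubles} and Theorem \ref{general}. The remaining assertions are Theorem \ref{explicit} and Proposition \ref{assoc}.
\end{proof}

\subsection{Some applications}

\subsubsection{Noncommutative Poisson structures}
\begin{defi}[\cite{cb}]
A \emph{noncommutative Poisson structure} on an algebra $R$ is a Lie bracket $\langle\,,\,\rangle$ on $R/[R,R]$ such that each map $\langle a,\cdot\,\rangle$ is induced by a derivation of $R$.
\end{defi}

Let $R$ be a finitely generated complex algebra with such a structure. Crawley-Boevey proves that each moduli space of semisimple $R$-modules has a unique Poisson bracket with $\{\tr a,\tr b\}=\tr\langle a,b\rangle$.

\begin{coro}\label{nc}
Suppose that $\Ext^2_R$ vanishes on finite-dimensional modules. This holds if $R$ is hereditary, for instance a free algebra, a path algebra or the group algebra of a virtually free group. Then, for every noncommutative Poisson structure on $R$ and every $n$, the moduli space of simple $n$-dimensional $R$-modules is an integrable Poisson manifold.
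\end{coro}

\begin{proof}
The traces generate the regular functions on $M_2$, and $\tr_{E\oplus E'}a=\tr_Ea+\tr_{E'}a$. So the direct sum map is Poisson, and Theorem \ref{main} applies.
\end{proof}

\begin{exa}
Let $R=\C\langle t_1,\dots,t_r\rangle$. Suppose that the noncommutative Poisson structure comes from a double bracket $\{\!\{t_i,t_j\}\!\}=u_{ij}\otimes v_{ij}$ in the sense of \cite{vdb}, with a summation understood. The double Jacobi identity is not required. The bivector field
\[ \{(t_i)_{ab},(t_j)_{kl}\}=(u_{ij})_{kb}(v_{ij})_{al} \]
is a global lift. Take two irreducible tuples $x,x'$ of $n\times n$ matrices. By \eqref{eqI}, the space $I_{x\oplus x'}$ consists of the tuples of matrices $(\varphi,f_1,\dots,f_r)$ such that
\[ \sum_i(x_if_i-f_ix'_i)=0,\qquad x_j\varphi-\varphi x_j'=\sum_iu_{ij}(x)\,f_i\,v_{ij}(x')\quad(1\le j\le r). \]
So, when $d\ge3$, the groupoid $\mathcal G$ is an open subset of the space of solutions $(x,x',[\varphi:f])$ modulo $PGL_n\times PGL_n$. Its units are the points $(x,x,[1:0])$.

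These equations deform the equations for a module homomorphism. They have the same shape as the equations for morphisms between representations of a bocs \cite{roi}. For sheaves on a Poisson surface, homomorphisms between the restrictions to the anticanonical curve play the analogous role, see \cite{mps}.
\end{exa}

The vanishing of $\Ext^2$ cannot be dropped.

\begin{exa}
Let $\pi$ be the linear Poisson structure of $\mathfrak{so}(3)^*$ multiplied by $1+|x|^2$. The leaf of radius $s$ has area $4\pi s/(1+s^2)$. This function has an isolated critical point, so the structure is not integrable \cite{cf2}. Its complexification is not integrable either: otherwise the fixed locus of complex conjugation in its groupoid would integrate the real form. The complexification is a noncommutative Poisson structure on $R=\C[x_1,x_2,x_3]$, whose moduli space of one-dimensional modules is $\C^3$. Hence Corollary \ref{nc} fails for this algebra.

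By Theorem \ref{main}, this bracket is not induced by any noncommutative Poisson structure on the free algebra. Its real form has no smooth extension to the invariants of triples of symmetric or Hermitian $2\times2$ matrices.
\end{exa}

\subsubsection{Linear Poisson structures}
Let $\mathfrak k$ be a complex Lie algebra. Then $M=\mathfrak k^*$ is the moduli space of one-dimensional modules over the tensor algebra of $\mathfrak k$, and $M_2=\Hom(\mathfrak k,\mathfrak{gl}_2)/\!\!/GL_2$.

\begin{coro}\label{linear}
Suppose that $\dim\mathfrak k\geq3$. There is a Poisson structure on $M_2$ for which $\mathfrak k^*\times\mathfrak k^*\to M_2$ is Poisson if and only if $\mathfrak k\cong\mathfrak a/\C1$ for a unital associative algebra $\mathfrak a$. Among simple Lie algebras this happens exactly for the algebras $\mathfrak{sl}_k$.
\end{coro}

\begin{proof}
The condition is necessary by Proposition \ref{assoc}, applied at the origin.

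Conversely, identify the dual of the Lie algebra $\mathfrak a\otimes\mathfrak{gl}_2$ with $\Hom(\mathfrak a,\mathfrak{gl}_2)$. The action of $GL_2$ on it is Hamiltonian, with moment map given by evaluation at $1$. The zero level is $\Hom(\mathfrak k,\mathfrak{gl}_2)$, so reduction gives a Poisson structure on $M_2$. At a diagonal point, the differentials of invariant functions lie in the diagonal subalgebra $\mathfrak a\oplus\mathfrak a$. Their bracket therefore restricts to the product bracket on $\mathfrak a^*\times\mathfrak a^*$, in which $\mathfrak k^*\times\mathfrak k^*$ is a Poisson submanifold.

If $\mathfrak a/\C1$ is a simple Lie algebra, the radical of $\mathfrak a$ maps injectively to a nilpotent ideal, so it is zero. The center of $\mathfrak a$ is $\C1$, and hence $\mathfrak a$ is a matrix algebra.
\end{proof}

\end{document}
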